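# Gelfand–Kirillov dimensions for shifted quantum affine algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Gelfand–Kirillov dimension of every simple module in the integral category $\mathcal O$ of a shifted quantum affine algebra, in all finite types. It is the distance from the highest $\ell$-weight to the top of its component in a monomial crystal of unfolded type. We also compute the leading term of the character, and prove that the primitive quotient has exactly twice this dimension.

## 1. Introduction

### 1.1. Presentation

The Gelfand–Kirillov dimension is the first invariant of an infinite dimensional simple highest weight module. For semisimple Lie algebras it is well understood. In particular, Joseph [J] proved that it is half the dimension of the primitive quotient.

The quantum loop algebra of a simple Lie algebra $\mathfrak g$, and its shifted versions $U_\mu$ [FT], also have a category $\mathcal O$ [MY], [H]. Its simple objects $L(\Psi)$ are labelled by tuples of rational functions. It is known which of them are finite dimensional [H], and their $q$-characters have algebraic descriptions [N], [VV1]. As far as we know, the growth of a general $L(\Psi)$, and that of the algebra acting on it, had not been determined.

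We solve this problem for all integral $\ell$-weights $\Psi$, by a combinatorial rule in the zeros and poles of $\Psi$. We make no claim about non-integral $\ell$-weights. Here are three consequences.

- The smallest positive dimension for the quantum loop algebra is $h^\vee-1$, in every type.
- All possible dimensions can be listed. For the quantum loop algebra of type $G_2$ they are the integers $3a+5b$ with $a,b\geqslant0$.
- The leading coefficient of the character is the dimension of a finite dimensional module, times a function attached to a simple module over a quiver Hecke algebra.

The closest earlier results concern shifted Yangians of simply laced type. Their category $\mathcal O$ was related to quiver Hecke algebras and monomial crystals in [KTWWY], see also [KWWY], [KLLPW]. Leroux-Lapierre [L] related the asymptotic characters of modules of maximal growth to the function $\overline D$ of [BKK]. The idea of reading growth from the number of unconstrained strands appears in [SW]. For filtered quantizations of symplectic resolutions, the analogue of Joseph's equality is due to Losev [Lo]. That setting does not include $U_\mu$.

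We use the results of Varagnolo and Vasserot [VV1] recalled in §3.1. The crystal of §2.2 is also theirs. Its relation with simple modules is conjectured in [VV1] and is the subject of [VV3]. We prove the part that we need in §2.4, and claim no novelty for it.

### 1.2. Plan of the paper

Section 2 attaches to each monomial $\Psi$ a simple module over a quiver Hecke algebra, and describes the ends of its words. Section 3 deduces the growth of $L(\Psi)$. Section 4 treats primitive quotients by interpolation of difference operators.

Let $\Psi^+$ be the highest vertex of the crystal component of $\Psi$. Let $\delta(\Psi)$ be the number of raising operators leading from $\Psi$ to $\Psi^+$. Our main result combines Theorems 3.2.1, 3.3.2, 4.3.1 and Corollary 3.4.1.

**Theorem.** *Let $\Psi$ be an integral $\ell$-weight of degree $\mu$, and set $\delta=\delta(\Psi)$.*

(a) $\operatorname{GKdim}L(\Psi)=\delta$.

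(b) *The module $L(\Psi^+)$ is finite dimensional. The character of $L(\Psi)$ has leading term $\dim L(\Psi^+)\cdot D_\Psi$, with $D_\Psi$ given by (3.2).*

(c) $\operatorname{GKdim}\big(U_\mu/\operatorname{Ann}L(\Psi)\big)=2\delta$.

(d) *For fixed $\mu$, the values of $\delta$ are the integers $\operatorname{ht}(\nu-\mu)$, where $\nu$ runs over the dominant coweights such that $\mu$ is a weight of the simple $\mathfrak g^\vee$-module $V(\nu)$.*

### 1.3. Notation

The ground field is $\mathbb C$. Let $(c_{ij})_{i,j\in I}$ be the Cartan matrix of $\mathfrak g$, and $d_i$ the coprime positive integers such that $d_ic_{ij}$ is symmetric. Let $\alpha_i$ be the simple roots, $\omega_i^\vee$ the fundamental coweights, and $\alpha_i^\vee=\sum_jc_{ij}\omega_j^\vee$ the simple coroots. The height $\operatorname{ht}$ is the sum of the coordinates in simple roots or coroots. Let $\mathfrak g^\vee$ be the Langlands dual. The parameter $q\in\mathbb C^\times$ is not a root of unity, and we fix $q^{1/2}$.

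The Gelfand–Kirillov dimension of an algebra is the supremum of $\limsup_m\log_m\dim V^m$ over its finite dimensional subspaces $V\ni1$. For a module generated by $v$, we use $V^mv$ instead of $V^m$.

## 2. Quiver Hecke algebras and monomials

### 2.1. The unfolded diagram

Fix $\pi:I\to\mathbb Z/2$ such that $\pi(i)-\pi(j)\equiv\min(d_i,d_j)$ whenever $c_{ij}<0$. A *site* is a pair $s=(i,P)\in I\times\mathbb Z$ with $P\equiv\pi(i)$. We order the sites by their *position* $P$, breaking ties by a fixed order on $I$. Set $s^\pm=(i,P\pm2d_i)$.

The *colour* of $s$ is $(i,P\bmod 2d_i)$. We write $s\in c$ if $s$ has colour $c$, and $d_c=d_i$. The colours of $(i,P)$ and $(j,P')$ are *adjacent* if $c_{ij}<0$ and $P-P'\equiv m\pmod{2m}$, where $m=\min(d_i,d_j)$.

The colours form the Dynkin diagram of a simply laced Lie algebra $\underline{\mathfrak g}$. It is $\mathfrak g$ in types $ADE$. It has type $A_{2n-1},D_{n+1},E_6,D_4$ if $\mathfrak g$ has type $B_n,C_n,F_4,G_2$ respectively.

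### 2.2. The monomial crystal

Let $Z_{i,k}$ be the $\ell$-weight with $i$th component $1-q^ku^{-1}$ and other components $1$. For $s=(i,P)$ set $z_s=Z_{i,P-d_i}$. The *integral $\ell$-weights* are the Laurent monomials $\Psi=\prod_sz_s^{u_s}$. We ignore constant factors, since they only twist $L(\Psi)$ by an automorphism. The degree is defined by $\deg Z_{i,k}=\omega_i^\vee$.

For $s\in c$, set
$$A_s=z_s\,z_{s^+}\prod_{c'\text{ adjacent to }c}z_{t(c',s)}^{-1},$$
where $t(c',s)$ is the lowest site of colour $c'$ above $s$. We have $\deg A_{(i,P)}=\alpha_i^\vee$. For a finitely supported function $\gamma$ on sites, write $A^\gamma=\prod_sA_s^{\gamma_s}$.

Given $\Psi$ and $s\in c$, set
$$\sigma_s=-\sum_{t\in c,\ t\leqslant s}u_t,\qquad \varepsilon_c=\max_{s\in c}\sigma_s,\qquad \operatorname{wt}_c=\sum_{s\in c}u_s,\qquad\varphi_c=\varepsilon_c+\operatorname{wt}_c .$$
If $\varepsilon_c>0$, let $\tilde e_c\Psi=\Psi A_s$, where $s\in c$ is the lowest site with $\sigma_s=\varepsilon_c$. If $\varphi_c>0$, let $\tilde f_c\Psi=\Psi A_s^{-1}$, where $s$ is the highest such site. Otherwise these operators give $0$.

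### 2.3. Admissible modules

Let $\rho$ be a nonempty finite multiset of sites, whose elements are called *reds*. Set $Z_\rho=\prod_{s\in\rho}z_{s^+}$. Enlarge the diagram of colours by one new vertex for each red, joined to its colour. Let $R_\rho$ be the quiver Hecke algebra of this tree.

Modules over $R_\rho$ are finite dimensional and gradable. A sequence of vertices $\mathbf w$ is a *word of $M$* if $e(\mathbf w)M\neq0$. We use the following standard facts.

**(K1)** [KL, §2.6] The words of the induced module $M\circ M'$ are the shuffles of words of $M$ and $M'$. Induction is left adjoint to restriction.

**(K2)** [KL, §3.2] Let $S$ be simple and $v$ a vertex. The head $\tilde f_vS$ of $S\circ L(v)$ is simple. Let $\varepsilon_v(S)$, resp. $\varepsilon_v^*(S)$, be the largest number of letters $v$ at the end, resp. the beginning, of a word of $S$. If $a=\varepsilon^*_v(S)$, there is a unique simple $S'$ with $\varepsilon_v^*(S')=0$ such that $S$ is a quotient of $L(v^a)\circ S'$. For each word $\mathbf w$ of $S'$, the word $v^a\mathbf w$ is a word of $S$.

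**(K3)** [LV] The simple modules form the crystal $B(\infty)$. For a dominant weight $\Lambda$, those with $\varepsilon_v^*\leqslant\langle h_v,\Lambda\rangle$ for all $v$ form $B(\Lambda)$.

**(K4)** [K], [NZ] Fix a sequence of vertices $v_1,v_2,\dots$. Applying (K2) repeatedly gives simple modules $S_0=S,S_1,\dots$ and the *string* $a_k=\varepsilon^*_{v_k}(S_{k-1})$. Assume that each vertex occurs infinitely often, and set
$$\sigma_k=a_k+\sum_{j>k}\langle h_{v_k},\alpha_{v_j}\rangle a_j .$$
Then $\varepsilon_v(S)=\max\{\sigma_k: v_k=v\}$. If this is positive, $\tilde e_v$ lowers $a_k$ by one at the last index where the maximum is reached. The operator $\tilde f_v$ raises $a_k$ by one at the first such index.

Insert each red $(i,P)$ in the ordered set of sites, just above all sites of position $P$. A *placement* is a finitely supported function $\gamma$ from sites to $\mathbb N$. Let $\mathbf w(\gamma)$ be the word obtained by reading from the top down, writing each red once and the colour of each site $s$ exactly $\gamma_s$ times.

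Write $\gamma'\preccurlyeq\gamma$ if $\sum_{t\in c,\,t\geqslant s}(\gamma_t-\gamma'_t)\geqslant0$ for all $c$ and $s$, with equality when $s$ is low enough.

**Definition 2.3.1.** A simple $R_\rho$-module $S$ is *admissible* if some $\mathbf w(\gamma)$ is a word of $S$, and no word of $S$ begins with a colour.

Let $v_1,v_2,\dots$ list the reds and the colours of the sites from the top down. We start so high that every colour occurs before the first red.

**Lemma 2.3.2.** *Let $S$ be admissible. Its string is equal to $1$ on the reds and to a placement $\gamma(S)$ on the sites. The word $\mathbf w(\gamma(S))$ is a word of $S$. If $\mathbf w(\gamma)$ is a word of $S$, then $\gamma\preccurlyeq\gamma(S)$.*

*Proof.* Write $\mathbf w(\gamma)=v_1^{b_1}v_2^{b_2}\cdots$. We claim that $S_k$ has a word $v_{k+1}^{b'_{k+1}}v_{k+2}^{b'_{k+2}}\cdots$ with $b'_j\leqslant b_j$ for all $j>k$. Indeed, by (K1) and (K2), deleting suitable letters $v_k$ from such a word of $S_{k-1}$ gives a word of $S_k$. The latter does not begin with $v_k$, which proves the claim by induction.

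So $S_k$ has weight zero for large $k$, and $v_1^{a_1}v_2^{a_2}\cdots$ is a word of $S$ by (K2). Comparing the weights of the modules $S_k$ with the claim gives $\gamma\preccurlyeq\gamma(S)$. ∎

We set $\Psi(S)=Z_\rho A^{-\gamma(S)}$, and call $S$ a *model* of this monomial.

### 2.4. Existence of models

**Proposition 2.4.1.**

(a) *Let $S$ be a model of $\Psi$. Then $\varepsilon_c(S)=\varepsilon_c(\Psi)$. If $\tilde e_c\Psi\neq0$, then $\tilde e_cS$ is a model of $\tilde e_c\Psi$, and similarly for $\tilde f_c$.*

(b) *Every integral $\ell$-weight has a model.*

(c) *Each connected component of the monomial crystal is the crystal of a simple finite dimensional $\underline{\mathfrak g}$-module.*

*Proof.* (a) We may modify $(v_k)$ far beyond the support of the string, so that (K4) applies. Set $\gamma=\gamma(S)$. The exponent of $z_s$ in $\Psi$ is
$$u_s=-\gamma_s-\gamma_{s^-}+n_s,$$
where $n_s$ counts the letters of $\mathbf w(\gamma)$, reds included, which lie between $s^-$ and $s$ and are adjacent to the colour of $s$. This is also $\sigma_{s^-}-\sigma_s$, computed as in (K4). Hence the two definitions of $\sigma_s$ agree, and so do the two rules for the crystal operators.

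Above the highest red, $\sigma_s=-\operatorname{wt}_c$ for $s\in c$. So, if $\varphi_c>0$, the operator $\tilde f_c$ acts at a site below the highest red. For both operators the new string vanishes above the highest red and equals $1$ on the reds. Thus the new module is admissible.

(b) Let $S_1,S_2$ be models of $\Psi_1,\Psi_2$, and take the disjoint union of their reds. Set $\gamma=\gamma(S_1)+\gamma(S_2)$. By (K1) and Lemma 2.3.2, the word $\mathbf w(\gamma)$ occurs in $S_1\circ S_2$, and every $\mathbf w(\gamma')$ occurring there satisfies $\gamma'\preccurlyeq\gamma$. No word begins with a colour. A composition factor containing $\mathbf w(\gamma)$ is therefore a model of $\Psi_1\Psi_2$.

A single red gives a model of any variable $z$. It remains to find a model of $z^{-1}$.

Let $C(x)$ be the quantum Cartan matrix, with diagonal entries $x^{d_i}+x^{-d_i}$ and other entries $[c_{ij}]_x$. The formula for the lowest monomial of a fundamental module [FM, Thm. 4.1, Lem. 6.8] says that
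$$C(x)V(x)=1+x^{\kappa}\Pi .$$
Here $V(x)$ has entries in $\mathbb N[x^{\pm1}]$, the integer $\kappa=h^\vee\max_id_i$ is positive, and $\Pi$ is the matrix of the involution $i\mapsto i^*$ given by $-w_0$. As $\Pi$ commutes with $C(x)$, the same identity holds for the transposes of $C(x)$ and $V(x)$. The exponents of our monomials $A_s$ are given by the transpose of $C(x)$. Hence, for $z=Z_{i,k}$ and $z'=Z_{i^*,k+\kappa}$, we have $zz'=A^\gamma$ with $\gamma\geqslant0$.

A priori, $\gamma$ may involve both parity functions $\pi$ and $\pi+1$, which give disjoint sets of variables. But if $s_0$ and $s_1$ are the lowest and highest sites in the support of a nonzero placement $\gamma$, then $z_{s_0}$ and $z_{s_1^+}$ have positive exponents in $A^\gamma$. So only one parity occurs, and $z=z_{s_0}$, $z'=z_{s_1^+}$.

For $s\in c$ with $\gamma_s>0$, consider
$$\Psi_s=z'\prod_{t>s}A_t^{-\gamma_t}=z^{-1}\prod_{t\leqslant s}A_t^{\gamma_t}.$$
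The first expression contains no $z_t$ with $t\in c$ and $t\leqslant s$. The second one then shows that the part of colour $c$ of $\Psi_s$ is $z_{s^+}^{\gamma_s}$. Therefore $\tilde f_c^{\gamma_s}\Psi_s=\Psi_sA_s^{-\gamma_s}$. So $z^{-1}$ is obtained from $z'$ by lowering operators, and it has a model by (a).

(c) By (K3), admissible modules belong to $B(\Lambda)$, where $\Lambda$ is the sum of the fundamental weights of the reds. In this crystal $\varphi_c(S)=\varphi_c(\Psi(S))$. The map $S\mapsto\Psi(S)$ is injective for fixed $\rho$, since the string determines $S$. By (a) and (b), each component of the monomial crystal is a component of the restriction of some $B(\Lambda)$ to $\underline{\mathfrak g}$. ∎

Hence each component has a unique vertex $\Psi^+$ killed by all $\tilde e_c$, and
$$\delta(\Psi)=\operatorname{ht}(\deg\Psi^+-\deg\Psi).$$

### 2.5. Tails of words

Write $\Psi=\tilde f_{c_\delta}\cdots\tilde f_{c_1}\Psi^+$. Let $N_\Psi=\tilde f_{c_\delta}\cdots\tilde f_{c_1}\mathbf 1$, a simple module over the quiver Hecke algebra of $\underline{\mathfrak g}$. Fix a model $S$ of $\Psi$, and let $S^+$ be the model of $\Psi^+$ in its component. The *tail* of a word is the part following its last red letter.

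**Proposition 2.5.1.**

(a) *The tails of the words of $S$ have length at most $\delta$.*

(b) *If $\mathbf v$ ends with a red and $\mathbf c$ is a word of length $\delta$ in the colours, then*
$$\dim e(\mathbf{vc})S=\dim e(\mathbf v)S^+\cdot\dim e(\mathbf c)N_\Psi.$$

*Proof.* Every word of $S^+$ ends with a red, since $\varepsilon_c(S^+)=0$ for all colours $c$. Let $X$ be a module whose words have length $\delta$ and involve only colours. In a shuffle of a word of $S^+$ with a word of $X$, the whole tail comes from $X$. So it has length at most $\delta$, with equality only for the trivial shuffle. The part of $S^+\circ X$ with tails of length $\delta$ is thus $S^+\boxtimes X$.

The module $S$ is a quotient of $S^+\circ X$ for $X=L(c_1)\circ\cdots\circ L(c_\delta)$. This proves (a). By adjunction, the part of $S$ with tails of length $\delta$ is $S^+\boxtimes N$ for some nonzero quotient $N$ of $X$.

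If $N'\subset N$ is a nonzero submodule, then $S^+\circ N'\to S$ is onto, whence $N'=N$. So $N$ is simple and $S$ is a quotient of $S^+\circ N$. By induction on $\delta$, the module $N$ is a quotient of $(\tilde f_{c_{\delta-1}}\cdots\tilde f_{c_1}\mathbf 1)\circ L(c_\delta)$. Hence $N=N_\Psi$ by (K2). ∎

## 3. Growth of simple modules

### 3.1. Reminder on Coulomb branches

Let $S$ be an admissible module. Let $a_i$ be the number of letters in its words which are colours over $i$. Set $n=\sum_ia_i$ and $\mu=\deg\Psi(S)$.

The following is [VV1, Prop. 2.1.4, Thm. 4.3.1, Prop. 4.4.1, Cor. 4.4.5], written with the centred positions of [VV2, §2]. The tensor product algebra used there is the corner of $R_\rho$ in which the reds are in order, modulo the dots on reds and the idempotents beginning with a colour.

**Theorem 3.1.1** (Varagnolo–Vasserot). *There is a simple $U_\mu$-module $L_S$ in $\mathcal O$ with $q$-character*
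$$\sum_\gamma\frac{\dim e(\mathbf w(\gamma))S}{\prod_s\gamma_s!}\;Z_\rho A^{-\gamma}.\tag{3.1}$$
*Up to a shift independent of $\gamma$, the term indexed by $\gamma$ has weight $\sum_{(i,P)}\gamma_{(i,P)}\,P\alpha_i/2d_i$. The action factors through a surjection from $U_\mu$ onto a quantized K-theoretic Coulomb branch $\mathcal A$.*

By Lemma 2.3.2, the term $\gamma(S)$ has the highest weight. Hence $L_S=L(\Psi(S))$.

We need a description of $\mathcal A$. Take variables $w_1,\dots,w_n$, with $a_i$ of them attached to $i$, and write $i(r)$ for the vertex of $w_r$. Let $B$ be generated by the $w_r^{\pm1}$ and the square roots of the products $\prod_{i(r)=i}w_r$. It is the coordinate ring of a torus $T$.

Set $W=\prod_i\mathfrak S_{a_i}$ and $\mathcal C=B^W$. For $\lambda\in\mathbb Z^n$, let $q^\lambda\in T$ have coordinates $q^{2d_{i(r)}\lambda_r}$. Let $D^\lambda f(y)=f(q^\lambda y)$. The next two facts are in [VV1, §§3.2, 4.2, 5.1].

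**(C1)** The algebra $\mathcal A$ consists of $W$-invariant difference operators $u=\sum_\lambda f_\lambda(u)D^\lambda$ with rational coefficients. It is generated by $\mathcal C$ and the images of the Drinfeld generators $x^\pm_{i,k}$. These have the form
$$\sum_{i(r)=i}g_r\prod_{r'\neq r,\ i(r')=i}(1-w_{r'}/w_r)^{-1}\,D^{\mp e_r},\qquad g_r\in B .$$
The $\ell$-weight spaces of $L_S$ are the generalized eigenspaces of $\mathcal C$. The one indexed by $\gamma$ lies at a point with $\gamma_{(i,P)}$ coordinates $q^{P-d_i}$ of vertex $i$, for each site $(i,P)$.

**(C2)** For each dominant $\lambda$ there is a nonzero rational function $a_\lambda$ with the following properties. If $\lambda$ is maximal among the dominant coweights with $f_\lambda(u)\neq0$, then $f_\lambda(u)\in a_\lambda B^{W_\lambda}$. Every element of $a_\lambda B^{W_\lambda}$ is the coefficient $f_\lambda(u)$ of an element $u$ supported on $W$-orbits of dominant coweights $\leqslant\lambda$.

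Up to a unit, $a_\lambda$ is a ratio of products of binomials $1-q^kw_r/w_{r'}$ and $1-q^kw_r$. The multiplicity of each binomial is bounded independently of $\lambda$.

### 3.2. The asymptotic character

Let $L=L(\Psi)$. Let $L_\beta$ be the weight space lying $\beta$ below the highest weight. Set $L_h=\bigoplus_{\operatorname{ht}\beta=h}L_\beta$ and $L_{\leqslant m}=\bigoplus_{h\leqslant m}L_h$.

Given positive reals $x=(x_i)$, set $x(\alpha_i)=x_i$, and $x_c=x_i$ for each colour $c$ over $i$. Define
$$D_\Psi(x)=\sum_{\mathbf c=(c_1,\dots,c_\delta)}\dim e(\mathbf c)N_\Psi\ \prod_{k=1}^{\delta}\Big(d_{c_k}\sum_{j\geqslant k}\frac{x_{c_j}}{d_{c_j}}\Big)^{-1}>0.\tag{3.2}$$

**Theorem 3.2.1.** *The module $L(\Psi^+)$ is finite dimensional, and*
$$\lim_{t\to0^+}t^{\delta}\sum_\beta\dim L_\beta\;e^{-tx(\beta)}=\dim L(\Psi^+)\cdot D_\Psi(x).$$
*In particular, $\dim L_{\leqslant m}\sim\dim L(\Psi^+)\,D_\Psi(1,\dots,1)\,m^\delta/\delta!$.*

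*Proof.* Choose a model $S$. Split each placement occurring in (3.1) into its head, above the lowest red, and its tail, below it. There are finitely many heads, because nothing lies above the highest red. For $S^+$ all tails are empty, so $L(\Psi^+)$ is finite dimensional.

For $S$, a tail has at most $\delta$ letters by Proposition 2.5.1. The coefficients in (3.1) are at most $\dim S$. So the tails with fewer than $\delta$ letters, or with two letters at the same position, contribute $O(t^{1-\delta})$.

Any other tail consists of colours $c_1,\dots,c_\delta$ at positions $-p_1>\dots>-p_\delta$, where $p_k$ runs over a class modulo $2d_{c_k}$. By Proposition 2.5.1(b), its coefficient is $\dim e(\mathbf c)N_\Psi$ times the coefficient of the head in the $q$-character of $L(\Psi^+)$. The latter coefficients add up to $\dim L(\Psi^+)$.

Finally, the sum over the $p_k$ is a Riemann sum asymptotic to
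$$\int_{0<p_1<\dots<p_\delta}\ \prod_ke^{-tx_{c_k}p_k/2d_{c_k}}\,\frac{dp_k}{2d_{c_k}}=t^{-\delta}\prod_k\Big(d_{c_k}\sum_{j\geqslant k}\frac{x_{c_j}}{d_{c_j}}\Big)^{-1}.$$
The last claim follows from Karamata's Tauberian theorem. ∎

### 3.3. The Gelfand–Kirillov dimension

Let $v$ be a highest weight vector of $L$.

**Lemma 3.3.1.** *There are finite dimensional subspaces $E,F\subset\mathcal A$, with $EL_h\subset L_{h-1}$, such that for all $h$ we have $F^hv=L_h$ and the map $E^h\to\operatorname{Hom}(L_h,\mathbb Cv)$ is onto.*

*Proof.* Let $\hat E$ and $\hat F$ be the $\mathcal C$-bimodules generated by the $x^+_{i,k}$ and by the $x^-_{i,k}$. By (C1) they embed in finite sums of copies of $B$, so they are finitely generated on each side. Choose finite dimensional $E,F$ with $\hat E=\mathcal CE=E\mathcal C$ and $\hat F=\mathcal CF=F\mathcal C$.

Then $L_h=\hat F^hv=F^h\mathcal Cv=F^hv$. Since $L$ is simple, no nonzero vector of $L_h$ is killed by $\hat E^h=\mathcal CE^h$. So $E^h$ separates the points of $L_h$. ∎

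**Theorem 3.3.2.** *We have $\operatorname{GKdim}L(\Psi)=\delta(\Psi)$.*

*Proof.* Every finite dimensional subspace $V\subset\mathcal A$ satisfies $V^mv\subset L_{\leqslant cm}$ for some $c$. For $V=\mathbb C+F$ we have $V^mv=L_{\leqslant m}$. Apply Theorem 3.2.1. ∎

### 3.4. The possible dimensions

**Corollary 3.4.1.** *The dimensions of the modules $L(\Psi)$, for $\Psi$ integral of degree $\mu$, are the integers $\operatorname{ht}(\nu-\mu)$ with $\nu$ dominant and $\mu$ a weight of $V(\nu)$.*

*Proof.* The sums of the Chevalley generators of $\underline{\mathfrak g}$ over the colours of each vertex generate a copy of $\mathfrak g^\vee$. Restriction to it takes $\operatorname{wt}\Psi$ to $\deg\Psi$.

By Proposition 2.4.1(c), the degrees of the monomials in a component are the weights of a finite dimensional $\mathfrak g^\vee$-module. They are all at most $\nu=\deg\Psi^+$, and $\nu$ occurs. Hence they are exactly the weights of $V(\nu)$.

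Conversely, a monomial with nonnegative exponents is a highest vertex. So every dominant $\nu$ occurs. ∎

For $\mu=0$, that is, for the quantum loop algebra, we get the heights of the dominant elements of the coroot lattice. The least nonzero one is the coroot of the highest root, of height $h^\vee-1$. In types $G_2$, $F_4$ and $E_8$, the dimensions form the semigroups
$$\langle3,5\rangle,\qquad\langle8,11,15,21\rangle,\qquad\langle29,46,57,68,84,91,110,135\rangle.$$

### 3.5. Example: the type $B_2$

Let $d_1=2$ and $d_2=1$, with sites $(1,\text{even})$ and $(2,\text{odd})$. Then
$$A_{1,P}=Z_{1,P-2}Z_{1,P+2}Z_{2,P}^{-1},\qquad A_{2,P}=Z_{2,P-1}Z_{2,P+1}Z_{1,P-1}^{-1}Z_{1,P+1}^{-1}.$$
Take $\Psi=Z_{1,m}Z_{1,0}^{-1}$ with $m$ even. The raising operators follow the path
$$\Psi\ \to\ Z_{1,m}Z_{1,4}Z_{2,2}^{-1}\ \to\ Z_{1,m}Z_{1,2}^{-1}Z_{2,4}\ \to\ Z_{1,m}Z_{1,6}$$
until they reach a highest vertex. This gives the following dimensions.

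| $m$ | $0,-4,-8,\dots$ | $2,-2,-6,\dots$ | $4,6,8,\dots$ |
|---|---|---|---|
| $\operatorname{GKdim}L(\Psi)$ | $0$ | $2$ | $3$ |

For $m=2$ we have $\Psi^+=Z_{2,4}$ and $D_\Psi=2/\big(x_1(x_1+2x_2)\big)$. This is also the asymptotic character of the minimal representation of $\mathfrak{so}_5$ on harmonic polynomials in three variables.

## 4. Primitive quotients

We keep the notation of §3.1. Let $\operatorname{ord}_y$ be the order of vanishing at a point $y\in T$. It is a valuation on the field of rational functions.

### 4.1. Poles of the coefficients

The following lemma is a variant of the residue conditions of [GKV].

**Lemma 4.1.1.** *For $u\in\mathcal A$, the poles of $f_\lambda(u)$ are simple and lie on divisors $w_r=q^{2d_ik}w_{r'}$ with $i(r)=i(r')=i$ and $k\in\mathbb Z$. In particular $\operatorname{ord}_yf_\lambda(u)\geqslant-p$ for all $y$, where $p=n^2$.*

*Proof.* By (C1) there are no other poles, and $u$ maps $\mathcal C$ to $\mathcal C$. Let $O$ be the local ring of a component of such a divisor. Extend each $D^\lambda:\mathcal C\to O$ to an $O$-algebra map $\theta_\lambda:O\otimes\mathcal C\to O$. Then $\sum_\lambda f_\lambda(u)\theta_\lambda$ takes values in $O$.

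Fix $\lambda$, and let $\lambda'\neq\lambda$. If $\theta_{\lambda'}$ is congruent to $\theta_\lambda$ modulo the maximal ideal, then at a generic point $y$ of the divisor, $q^{\lambda'}y$ is obtained from $q^\lambda y$ by exchanging the coordinates $r$ and $r'$. This happens for at most one $\lambda'$. In that case $\theta_\lambda(g)-\theta_{\lambda'}(g)$ is a uniformizer for $g=\sum_{i(r'')=i}w_{r''}$.

So we can choose $g_{\lambda'}\in\mathcal C$, for each $\lambda'\neq\lambda$ in the support of $u$, such that the product
$$G=\prod_{\lambda'}\big(1\otimes g_{\lambda'}-\theta_{\lambda'}(g_{\lambda'})\otimes1\big)$$
has an image $\theta_\lambda(G)$ of valuation at most one. It is killed by all the $\theta_{\lambda'}$. Hence $f_\lambda(u)\theta_\lambda(G)\in O$. ∎

### 4.2. A vanishing criterion

Let $\mathfrak m,\mathfrak m'$ be maximal ideals of $\mathcal C$. We call a pair $(y,\lambda)$ *relevant* if $y$ lies over $\mathfrak m'$ and $q^\lambda y$ lies over $\mathfrak m$. There are at most $|W|^2$ relevant pairs. Set
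$$J_k=\mathfrak m'^{\,k}\mathcal A+\mathcal A\,\mathfrak m^k,\qquad o(u)=\min_{(y,\lambda)\text{ relevant}}\operatorname{ord}_yf_\lambda(u).$$

**Lemma 4.2.1.** *For each $M$ there is an integer $N$, independent of $\mathfrak m$ and $\mathfrak m'$, such that $o(u)\geqslant N$ implies $u\in J_M$.*

*Proof.* Left and right multiplication by $g\in\mathcal C$ multiply $f_\lambda(u)$ by $g$ and by $D^\lambda(g)$. So Lemma 4.1.1 gives
$$o(u)\geqslant k-p\quad\text{for }u\in J_k.\tag{4.1}$$

By (C2), and because $q$ is not a root of unity, there is a constant $K$ with $\operatorname{ord}_ya_\lambda\leqslant K$ for all $y$ and $\lambda$. Let $h$ be the size of a generating set of the $\mathcal C$-module $B$. Then $\dim B/\mathfrak m'B\leqslant h$. So a function of order at least $hk$ at a point $y$ over $\mathfrak m'$ lies in $\mathfrak m'^{\,k}B$ near $y$.

Fix a dominant $\lambda$, and consider the ideal
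$$\mathcal I=\mathfrak m'^{\,k}B^{W_\lambda}+D^\lambda(\mathfrak m)^kB^{W_\lambda}.$$
The ideal $\mathcal IB$ has finite codimension, and its zeros are the points $y$ with $(y,\lambda)$ relevant. Averaging over $W_\lambda$ gives $\mathcal IB\cap B^{W_\lambda}=\mathcal I$. Therefore:

$(*)$ If $f\in B^{W_\lambda}$ has order at least $hk$ at all these points, then $a_\lambda f$ is the coefficient of $D^\lambda$ in an element of $J_k$ supported on orbits $\leqslant\lambda$.

If there is no such point, $(*)$ applies to all $f$ and all $k$.

Define $k_{|W|^2}=M$ and $k_j=hk_{j+1}+p+K$, and take $N=k_0$. We remove the dominant coweights from the support of $u$ in decreasing order, subtracting at each step an element given by $(*)$.

Suppose that $j$ coweights belonging to relevant pairs have been removed, and that $o(u)\geqslant k_j-p$. Let $\lambda$ be the next coweight.

- If $\lambda$ belongs to no relevant pair, use $(*)$ with $k=k_0$. By (4.1), the inequality is preserved.
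- Otherwise $f_\lambda(u)/a_\lambda$ has order at least $k_j-p-K=hk_{j+1}$ at the relevant points. Use $(*)$ with $k=k_{j+1}$. By (4.1), the new element satisfies $o(u)\geqslant k_{j+1}-p$.

Only finitely many dominant coweights lie below a given one, so the process ends at $0$. All the subtracted elements belong to $J_M$. ∎

### 4.3. The dimension of the primitive quotient

**Theorem 4.3.1.** *We have $\operatorname{GKdim}\big(U_\mu/\operatorname{Ann}L(\Psi)\big)=2\delta(\Psi)$.*

*Proof.* We first prove the lower bound. By Lemma 3.3.1, choose elements $e_{h,a}\in E^h$ inducing a basis of $\operatorname{Hom}(L_h,\mathbb Cv)$. Choose elements $f_{h,b}\in F^h$ such that the vectors $f_{h,b}v$ form a basis of $L_h$.

The operators $f_{h',b}\,e_{h,a}$ are linearly independent on $L$. To see this, restrict a relation to $L_h$ for the least $h$ occurring in it. The terms with larger $h$ vanish there, and the others are independent. So, for $V=\mathbb C+E+F$, the image of $V^{2m}$ in $\operatorname{End}L$ has dimension at least $(\dim L_{\leqslant m})^2$. By Theorem 3.2.1, this grows like $m^{2\delta}$.

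For the upper bound, let $V\subset\mathcal A$ be any finite dimensional subspace containing $1$. We will find $O(m^{2\delta})$ linear conditions on $u\in V^m$ which force $uL=0$.

There is a constant $c$ with the following properties for all $u\in V^m$:

- $f_\lambda(u)=0$ unless $|\lambda_r|\leqslant cm$ for all $r$;
- the poles of $f_\lambda(u)$ along $w_r=0$ and $w_r=\infty$ have order at most $cm$;
- the divisors of Lemma 4.1.1 which occur as poles have $|k|\leqslant cm$.

Let $\Delta_m$ be the product of the equations of these divisors. By Lemma 4.1.1, the function $g_\lambda=\Delta_mf_\lambda(u)$ lies in $B$. Its exponents are $O(m)$, and $\operatorname{ord}_y\Delta_m\leqslant p$ for all $y$.

Let $X\subset T$ be the set of points lying over the $\ell$-weights of $L$. The $\ell$-weight spaces have dimension at most $M=\dim S$. So each of them is killed by the $M$th power of its maximal ideal. By Lemma 4.2.1, we have $uL=0$ as soon as
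$$\operatorname{ord}_yg_\lambda\geqslant N+p\quad\text{whenever }y\in X\text{ and }q^\lambda y\in X.\tag{4.2}$$

By Proposition 2.5.1(a), there is a finite set $\Phi\subset\mathbb C^\times$ such that each point of $X$ has at most $\delta$ coordinates outside $\Phi$. Call an index $r$ *large* for $\lambda$ if $\Phi$ is disjoint from $q^{2d_{i(r)}\lambda_r}\Phi$. This holds for all but finitely many values of $\lambda_r$.

Suppose that $\lambda$ has $j$ large indices, and that $y$ and $q^\lambda y$ lie in $X$. Let $H$ be the set of indices at which both points have their coordinate outside $\Phi$. Together, the two points have at most $2\delta$ coordinates outside $\Phi$. Each index in $H$ accounts for two of them, and each other large index for at least one. Hence $2|H|+(j-|H|)\leqslant2\delta$, that is,
$$|H|\leqslant2\delta-j .$$

The coordinates $y_r$ with $r\notin H$ take at most $2|\Phi|$ values. So the points $y$ in (4.2) lie on a bounded number of cosets of subtori of dimension at most $2\delta-j$. Requiring $g_\lambda$ to vanish to order $N+p$ along these cosets imposes $O(m^{2\delta-j})$ linear conditions.

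There are $O(m^j)$ coweights $\lambda$ to consider with $j$ large indices, and those with $j>2\delta$ impose no condition. The total is $O(m^{2\delta})$. This bounds the dimension of the image of $V^m$ in $\operatorname{End}L$. ∎
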